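\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{{}\mathbb{E}}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\embed}{\hookrightarrow}
\newcommand{\norm}[1]{\|#1\|}

\title{A short proof of well-posedness for the\\ stochastic viscous Cahn--Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scarpa showed that the stochastic Cahn--Hilliard equation, with or without viscosity, is well posed when the convex part of the potential is finite on the real line, with no bound on its growth. We give a shorter proof, which treats the viscous and the pure equation, and additive and multiplicative noise, all at once. It uses one finite-dimensional approximation, weak convergence, and It\^o's formula for real processes. The same stability estimate gives the vanishing viscosity limit.

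\medskip\noindent
{\bf AMS Subject Classification:} 35K25, 35R60, 60H15.

\medskip\noindent
{\bf Key words and phrases:} stochastic Cahn--Hilliard equation, maximal monotone graph, energy identity, well-posedness, vanishing viscosity.
\end{abstract}

\section{Introduction}

The Cahn--Hilliard equation \cite{CH} is the basic diffuse-interface model for the separation of two phases. Cook \cite{Cook} added a noise to account for thermal fluctuations, and Novick-Cohen \cite{NC} added a viscous term. With both effects, the order parameter $u$ and the chemical potential $w$ solve
\begin{align}
 d(u-\eps\Delta u)-\Delta w\,dt=B(t,u)\,dW \qquad&\text{in }(0,T)\times D,\label{eq1}\\
 w\in-\Delta u+\beta(u)+\pi(u)-g \qquad&\text{in }(0,T)\times D,\label{eq2}\\
 \partial_{\bf n}u=\partial_{\bf n}w=0 \qquad&\text{on }(0,T)\times\partial D,\label{eq3}\\
 u(0)=u_0\qquad&\text{in }D.\label{eq4}
\end{align}
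Here $\eps\ge0$ is the viscosity, $W$ is a cylindrical Wiener process, $\beta$ is a maximal monotone graph, and $\pi$ is a Lipschitz function.

For $\eps=0$ and polynomial potentials the theory goes back to \cite{EM,DPD}. Scarpa proved well-posedness for everywhere defined graphs $\beta$ of arbitrary growth, first for $\eps=0$ in \cite{S0} and then for $\eps\ge0$ in \cite{S}. Later work has taken other directions, such as logarithmic potentials \cite{DGS}, numerical approximation \cite{BM} and critical spaces \cite{Bau}. We know of no other proof of the well-posedness theorem of \cite{S}.

The difficulty is that $\beta(u)$ is controlled only in $L^1$. The proof in \cite{S} regularizes both $\beta$ and the noise, solves the resulting equation by the variational theory, and derives its estimates both pathwise and in expectation. It passes to the limit for each fixed $\omega$ by the Aubin--Lions--Simon theorem, and then restores measurability through a uniqueness argument. A second limit removes the regularization of the noise. Multiplicative noise is handled on short time intervals, and the case $\eps=0$ is taken from \cite{S0}.

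The proof below needs no smoothing of the noise, no pathwise construction, no strong compactness and no existence theorem for SPDEs. It rests on three observations.
\begin{itemize}
\item In the eigenbasis of the Laplacian, viscosity only multiplies each scalar equation by a constant. Each Fourier coefficient is an affine function of the drift, so weak limits inherit continuous paths and bounds on $\E\sup_t$.
\item For almost every time, $u(t)\in H^2(D)\embed L^\infty(D)$. The energy identity with $L^1$ drift therefore follows from dominated convergence, with one resolvent applied to $u$ alone. It identifies the weak limit and also gives continuous dependence.
\item If $u$ solves the pure equation, then $(I-\eps\Delta)^{-1}u$ almost solves the viscous one. The vanishing viscosity limit is thus another case of the stability estimate.
\end{itemize}

The closest earlier argument is that of Marinelli and Scarpa \cite{MSdiv} for second-order equations in divergence form. It adapts the monotonicity method of \cite{Par,KR}, and we take our general plan from it: weak limits in $L^1$, identification by an energy identity, and a contraction in an exponentially weighted norm. In \cite{MSdiv} this route yields less regular solutions than the pathwise one, with no bound on $\E\sup_t$. The first observation shows that nothing is lost for \eqref{eq1}--\eqref{eq4}. The use of the Young and Jensen inequalities in It\^o formulas with $L^1$ drift comes from \cite{BDR,MS,MSref}, and the two norms that we estimate are those of \cite{S}.

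Section~\ref{sec:main} states the results, Section~\ref{sec:wp} proves well-posedness, and Section~\ref{sec:visc} treats the limit $\eps\searrow0$. We do not revisit the additional regularity theorems of \cite{S}.

\section{General setting and main results}\label{sec:main}

Let $D\subset\R^N$, $N=2,3$, be a smooth bounded domain and let $T>0$. The process $W$ is cylindrical on a separable Hilbert space $U$, and is defined on a filtered probability space $(\Omega,\cF,(\cF_t),\mathbb P)$ with the usual conditions. We write $Q_t:=(0,t)\times D$, $Q:=Q_T$, $\Omega_T:=\Omega\times(0,T)$ and
\[
 H:=L^2(D),\qquad V_1:=H^1(D),\qquad V_s:=\{v\in H^s(D):\partial_{\bf n}v=0\}\quad(s=2,4).
\]
The mean of $v$ is $v_D$, and $H_0:=\{v\in H:v_D=0\}$. Hilbert--Schmidt operators are denoted by $\cL^2$, and stochastic integrals by $G\cdot W$. We norm $V_2$ by $\norm v_{V_2}^2=\norm v_H^2+\norm{\Delta v}_H^2$. Since $N\le3$, we have $V_2\embed L^\infty(D)$.

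Let $(e_k)_{k\ge0}$ be an orthonormal basis of $H$ made of Neumann eigenfunctions of $-\Delta$, with eigenvalues $0=\mu_0<\mu_1\le\cdots$. For $v\in L^1(D)$ and $G\in\cL^2(U,H)$ put
\[
 v^k:=\int_Dve_k,\qquad G^k:=G^*e_k\in U,\qquad \rho_k:=1+\eps\mu_k.
\]
Then $\norm v_{V_1^*}^2=\sum_k(1+\mu_k)^{-1}|v^k|^2$, and likewise for $\norm G^2_{\cL^2(U,V_1^*)}$. We set
\[
 \norm v_{1,\eps}^2:=\sum_{k\ge0}\rho_k|v^k|^2=\norm v_H^2+\eps\norm{\nabla v}_H^2,\qquad
 \norm v_{*,\eps}^2:=\sum_{k\ge1}\frac{\rho_k}{\mu_k}|v^k|^2,\qquad \norm v_*:=\norm v_{*,0}.
\]
On $H_0$, $\norm v^2_{*,\eps}$ is equivalent to $\norm v_{V_1^*}^2+\eps\norm v_H^2$, uniformly in $\eps$. Since $2\sqrt\kappa\le\kappa/\mu_k+\mu_k$,
\begin{equation}\label{interp}
 2\sqrt\kappa\,\norm v_H^2\le\kappa\norm v_*^2+\norm{\nabla v}_H^2\qquad\forall\,v\in V_1\cap H_0,\ \kappa\ge0.
\end{equation}
The resolvent $R_\delta^{-1}:=(I-\delta\Delta)^{-1}$ divides $v^k$ by $1+\delta\mu_k$. On each of $H$, $V_1$, $V_2$ it is a contraction which tends strongly to the identity as $\delta\searrow0$. By the maximum principle it is also a contraction on $L^\infty(D)$. Its truncations $S_{n,\delta}v:=\sum_{k\le n}(1+\delta\mu_k)^{-1}v^ke_k$ satisfy, for $v\in H$,
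\begin{equation}\label{trunc}
 \norm{S_{n,\delta}v}_{V_2}\le(1+\delta^{-1})\norm v_H,\qquad S_{n,\delta}v\to R_\delta^{-1}v\ \text{ in }V_2\ \text{ as }n\to\infty.
\end{equation}
Constants implied by $\lesssim$ depend only on $D$, $T$ and the exponent $p$ below.

Our hypotheses are the following.
\begin{itemize}
\item[(H1)] $\beta=\partial j$, where $j:\R\to[0,\infty)$ is convex, $j(0)=0$, and $\limsup_{|r|\to\infty}j(r)/j(-r)<\infty$.
\item[(H2)] $\pi:\R\to\R$ is Lipschitz with constant $C_\pi$, and $\pi(0)=0$.
\item[(H3)] $g\in L^2(\Omega_T;H)$ is progressively measurable.
\item[(H4)] $u_0\in L^2(\Omega,\cF_0;H)$ and $\eps u_0\in L^2(\Omega;V_1)$.
\item[(H5)] $B:\Omega\times[0,T]\times V_1\to\cL^2(U,H)$ is progressively measurable. There are $N_B>0$ and $f\in L^1(\Omega_T)$ such that, for all $(\omega,t)$ and all $v_1,v_2\in V_2$, the operator $B(v_1)-B(v_2)$ has range in $H_0$ and
\[
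 \norm{B(v_1)-B(v_2)}^2_{\cL^2(U,V_1^*)}\le N_B\norm{v_1-v_2}_H^2,\qquad
 \norm{B(v_1)}^2_{\cL^2(U,H)}\le f+N_B\norm{v_1}_{V_1}^2.
\]
\item[(H6)] The process $m:=(u_0)_D+(B(0)\cdot W)_D$ satisfies $j(2m)\in L^1(\Omega_T)$.
\end{itemize}
The convex conjugate $j^*$ is nonnegative, and it is superlinear because $j$ is finite. Young's inequality $sr\le j(r)+j^*(s)$ is an equality exactly when $s\in\beta(r)$. By (H1), $j(\pm r)\le C_j(1+j(r))$ for some constant $C_j$, so
\begin{equation}\label{young}
 |sr|\le j^*(s)+C_j\bigl(1+j(r)\bigr)\qquad\forall\,r,s\in\R.
\end{equation}

The notion of solution is that of \cite{S}, where $j$ and $j^*$ are called $\widehat\beta$ and $\widehat{\beta^{-1}}$. As there, $L^2(\Omega;L^\infty(0,T;E))$ is understood with weak* measurability.

\begin{defin}\label{def:sol}
A \emph{strong solution} of \eqref{eq1}--\eqref{eq4} is a triplet $(u,w,\xi)$, with $u$ predictable in $H$, $\xi$ predictable in $L^1(D)$ and $w$ adapted in $L^1(D)$, such that
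\begin{gather*}
 u\in L^2(\Omega;C^0([0,T];V_1^*))\cap L^2(\Omega;L^\infty(0,T;H))\cap L^2(\Omega_T;V_2),\\
 \eps u\in L^2(\Omega;C^0([0,T];H))\cap L^2(\Omega;L^\infty(0,T;V_1)),\\
 w,\ \xi,\ j(u)+j^*(\xi)\in L^1(\Omega\times Q),\qquad \xi\in\beta(u)\text{ a.e.},\qquad w=-\Delta u+\xi+\pi(u)-g,
\end{gather*}
and, for every $t\in[0,T]$, almost surely, for all $\varphi\in V_4$,
\begin{equation}\label{weak}
 \int_D(u(t)-u_0)\varphi+\eps\int_D\nabla(u(t)-u_0)\cdot\nabla\varphi-\int_{Q_t}w\Delta\varphi=\int_D(B(u)\cdot W)(t)\,\varphi.
\end{equation}
\end{defin}

We read $\Delta u$ and $B(u)$ as zero on the negligible set of $(\omega,t)$ where $u\notin V_2$.

\begin{thm}[Well-posedness]\label{thm:wp}
Let $\eps\ge0$ and assume {\rm(H1)--(H6)}. Then \eqref{eq1}--\eqref{eq4} has a strong solution. Moreover, let $p\in[1,2]$, and let $(u_{0,i},g_i,B_i)$, $i=1,2$, be data satisfying {\rm(H3)--(H6)} with the same process $m$. Then any corresponding strong solutions satisfy
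\begin{align*}
 &\norm{u_1-u_2}^p_{L^p(\Omega;C^0([0,T];V_1^*))}+\eps^{p/2}\norm{u_1-u_2}^p_{L^p(\Omega;C^0([0,T];H))}
 +\norm{\nabla(u_1-u_2)}^p_{L^p(\Omega;L^2(Q))}\\
 &\quad\le K\Bigl(\norm{u_{0,1}-u_{0,2}}^p_{L^p(\Omega;V_1^*)}+\eps^{p/2}\norm{u_{0,1}-u_{0,2}}^p_{L^p(\Omega;H)}\\
 &\qquad\qquad+\norm{g_1-g_2}^p_{L^p(\Omega;L^2(0,T;V_1^*))}+\norm{B_1(u_2)-B_2(u_2)}^p_{L^p(\Omega;L^2(0,T;\cL^2(U,V_1^*)))}\Bigr),
\end{align*}
where $K$ depends only on $p$, $D$, $T$, $C_\pi$ and $N_B$. In particular, $u$ is unique.
\end{thm}

\begin{rmk}
This contains both well-posedness theorems of \cite{S}. For additive noise \cite[Thm.~2.2]{S}, (H5) holds with $f=\norm B^2_{\cL^2(U,H)}$. For multiplicative noise \cite[Thm.~2.4]{S}, $B$ has range in $H_0$ and is Lipschitz for the $V_1^*$-norm. Hence (H5) holds, $m=(u_0)_D$, and the last term of the estimate vanishes because $B_1=B_2$. In both cases (H6) follows from the moment assumptions of \cite{S}, since $2j(2m)\le j(4(u_0)_D)+j(4(B(0)\cdot W)_D)$.

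The term $\eps^{p/2}\norm{u_{0,1}-u_{0,2}}^p_{L^p(\Omega;H)}$ occurs in the proof in \cite{S}, but is missing from the statements there. It cannot be omitted. For the initial data $e_k$ and $0$, the left-hand side is at least $\eps^{p/2}$, whereas $\norm{e_k}_{V_1^*}\to0$.
\end{rmk}

\begin{thm}[Vanishing viscosity]\label{thm:visc}
Assume {\rm(H1)--(H6)}, and let $u$ be the solution for $\eps=0$. For $\eps$ in a sequence decreasing to $0$, let $(u_\eps,w_\eps,\xi_\eps)$ be strong solutions with viscosity $\eps$ and data $(u_{0\eps},g_\eps,B_\eps)$. Assume that these data satisfy {\rm(H3)--(H6)} with the same $m$ and $N_B$, and with $(f_\eps)$ bounded in $L^1(\Omega_T)$. Assume also that $(\eps^{1/2}u_{0\eps})$ is bounded in $L^2(\Omega;V_1)$ and that
\begin{gather*}
 u_{0\eps}\to u_0\ \text{ in }L^2(\Omega;H),\qquad g_\eps\to g\ \text{ in }L^2(\Omega_T;H),\\
 B_\eps(u)\to B(u)\ \text{ in }L^2(\Omega_T;\cL^2(U,V_1^*)).
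\end{gather*}
Then
\begin{gather*}
 u_\eps\to u\ \text{ in }L^2(\Omega;C^0([0,T];V_1^*))\cap L^2(\Omega_T;V_1),\qquad \eps u_\eps\to0\ \text{ in }L^2(\Omega;L^\infty(0,T;V_1)),\\
 u_\eps\wto u\ \text{ in }L^2(\Omega_T;V_2),\qquad u_\eps\stackrel*\wto u\ \text{ in }L^\infty(0,T;L^2(\Omega;H)).
\end{gather*}
Every subsequence has a further one along which $w_\eps\wto\bar w$ and $\xi_\eps\wto\bar\xi$ in $L^1(\Omega\times Q)$, where $(u,\bar w,\bar\xi)$ is a strong solution for $\eps=0$. If $\beta$ is single-valued, the whole sequence converges.
\end{thm}

\begin{rmk}
Additive noises $B_\eps\to B$ and a fixed multiplicative noise give the settings of \cite[Thms.~2.6--2.7]{S}, where (H6) is implicit. There, strong convergence is obtained in $L^p(\Omega;L^2(0,T;V_1))$ for $p<2$, and no subsequence is mentioned. For multivalued $\beta$ a subsequence is necessary: if $\beta(0)=[-1,1]$ and the data vanish, then $(0,c,c)$ is a solution for every $c\in[-1,1]$ and every $\eps$.
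\end{rmk}

Besides It\^o's formula for real processes and the solvability of Lipschitz SDEs in finite dimension, we use the following textbook facts \cite{RY,BreFA,Bre}.
\begin{itemize}
\item[(a)] (Burkholder--Davis--Gundy.) If $M$ is a continuous local martingale starting at $0$ and $q>0$, then $\E\sup_t|M|^q\le c_q\E\langle M\rangle_T^{q/2}$.
\item[(b)] (de la Vall\'ee Poussin, Dunford--Pettis.) On a finite measure space, a sequence with $\sup_n\int j^*(\xi_n)<\infty$ has a weakly convergent subsequence in $L^1$.
\item[(c)] (Mazur.) A weak limit in a Banach space is a strong limit of convex combinations of tails of the sequence. Hence convex lower semicontinuous functionals are weakly lower semicontinuous.
\item[(d)] The Yosida approximation $\beta_n:=n(I-(I+\beta/n)^{-1})$ is Lipschitz and nondecreasing, and $\beta_n(r)\in\beta(r-\beta_n(r)/n)$. Also $|\beta_n|\le|\beta^0|$ and $\beta_n\to\beta^0$ pointwise, where $\beta^0(r)$ is the element of $\beta(r)$ of least modulus.
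\end{itemize}

\section{Well-posedness}\label{sec:wp}

Fix $\eps\ge0$. We first solve the problem in which $g-\pi(u)$ and $B(u)$ are replaced by given processes. One contraction argument then restores both terms.

\subsection{The equation in Fourier coefficients}

By a \emph{source} we mean a progressively measurable pair $(h,G)$ with $h\in L^2(\Omega_T;H)$ and $G\in L^2(\Omega_T;\cL^2(U,H))$.

\begin{defin}
A pair of predictable processes $(u,\xi)$ is \emph{admissible} for the source $(h,G)$ if
\[
 \E\sup_{t\le T}\norm{u(t)}^2_{1,\eps}<\infty,\qquad u\in L^2(\Omega_T;V_2),\qquad \xi,\ j(u)+j^*(\xi)\in L^1(\Omega\times Q),
\]
and if for every $k\ge0$ the process $u^k$ is continuous and satisfies
\begin{equation}\label{modes}
 \rho_k\,du^k+\mu_k(\mu_ku^k+\xi^k-h^k)\,dt=(G^k,dW)_U.
\end{equation}
\end{defin}

We do not require $\xi\in\beta(u)$ here. The case $k=0$ of \eqref{modes} says that $u_D=u(0)_D+(G\cdot W)_D$. For $k\ge0$, It\^o's formula gives
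\begin{equation}\label{ito}
 d\bigl(\rho_k|u^k|^2\bigr)+2\mu_k(\mu_ku^k+\xi^k-h^k)u^k\,dt=\rho_k^{-1}\norm{G^k}_U^2\,dt+2u^k(G^k,dW)_U.
\end{equation}
All our estimates are weighted sums of these identities.

The tail $\sum_{k>n}u^ke_k$ has $\norm\cdot_{*,\eps}$-norm at most $\mu_{n+1}^{-1/2}\norm u_{1,\eps}$, so it tends to zero uniformly in time. Hence an admissible $u$ has continuous paths in $V_1^*$, and in $H$ if $\eps>0$.

\begin{lem}\label{lem:equiv}
Set $w:=-\Delta u+\xi+\pi(u)-g$. Then $(u,w,\xi)$ is a strong solution if and only if $(u,\xi)$ is admissible for $(g-\pi(u),B(u))$, $u(0)=u_0$, and $\xi\in\beta(u)$ a.e. In that case $u_D=m$.
\end{lem}

\begin{proof}
Equation \eqref{modes} with $u(0)=u_0$ is \eqref{weak} for $\varphi=e_k$. For a strong solution, the supremum of $\norm{u(t)}_{1,\eps}$ equals its essential supremum, because this norm is lower semicontinuous on $V_1^*$. So strong solutions are admissible, and $u_D=m$ by (H5).

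For the converse, it remains only to pass from eigenfunctions to $\varphi\in V_4$. Test with $S_{n,\delta}\varphi$, let $n\to\infty$, and then let $\delta\searrow0$. The test functions tend to $\varphi$ in $V_1$. By \eqref{trunc}, $\Delta S_{n,\delta}\varphi\to R_\delta^{-1}\Delta\varphi$ uniformly on $D$. Since $\Delta\varphi\in H^2(D)\embed L^\infty(D)$, the functions $R_\delta^{-1}\Delta\varphi$ are bounded in $L^\infty(D)$ and tend to $\Delta\varphi$ in $H$, hence weakly* in $L^\infty(D)$. This suffices, because $w\in L^1(Q)$ almost surely.
\end{proof}

\subsection{The energy identity}

For $z\in V_2$, the chain rule gives
\begin{equation}\label{sign}
 -\int_D\beta_n(z)\Delta z=\int_D\beta_n'(z)|\nabla z|^2\ge0.
\end{equation}
Take $z=R_\delta^{-1}v$ with $v\in V_2$. Then $z$ is bounded and $v-z=-\delta\Delta z$, so we recover the well-known Jensen inequality for the resolvent:
\begin{equation}\label{jensen}
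 \int_Dj(v)-\int_Dj(R_\delta^{-1}v)\ge\int_D\beta^0(z)(v-z)=-\delta\lim_{n\to\infty}\int_D\beta_n(z)\Delta z\ge0.
\end{equation}

\begin{lem}\label{lem:dom}
Let $u\in L^2(\Omega_T;V_2)$ and $\xi\in L^1(\Omega\times Q)$ satisfy $j(u)+j^*(\xi)\in L^1(\Omega\times Q)$. Then $\xi u$ and $\xi u_D$ belong to $L^1(\Omega\times Q)$, and
\[
 \int_D\xi\,R_\delta^{-1}u\to\int_D\xi u\quad\text{in }L^1(\Omega_T)\quad\text{as }\delta\searrow0.
\]
\end{lem}

\begin{proof}
Let $z$ be any of $u$, $u_D$, $R_\delta^{-1}u$. By Jensen's inequality and \eqref{jensen}, $\int_Dj(z)\le\int_Dj(u)$. Hence \eqref{young} gives
\[
 \int_D|\xi z|\le\int_D\bigl(j^*(\xi)+C_j(1+j(u))\bigr)\in L^1(\Omega_T).
\]
For almost every $(\omega,t)$ we have $\xi\in L^1(D)$ and $R_\delta^{-1}u\to u$ in $V_2\embed L^\infty(D)$. Dominated convergence on $\Omega_T$ concludes the proof.
\end{proof}

\begin{prop}[Energy identity]\label{prop:energy}
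Let $(u_i,\xi_i)$ be admissible for $(h_i,G_i)$, $i=1,2$. Set $v:=u_1-u_2$, $\zeta:=\xi_1-\xi_2$, $h:=h_1-h_2$ and $G:=G_1-G_2$. Almost surely, for all $t$,
\begin{equation}\label{energy}
\begin{split}
 &\norm{v(t)}^2_{*,\eps}+2\int_{Q_t}\bigl(|\nabla v|^2+(\zeta-h)(v-v_D)\bigr)\\
 &\qquad=\norm{v(0)}^2_{*,\eps}+\int_0^t\sum_{k\ge1}\frac{\norm{G^k}_U^2}{\mu_k\rho_k}\,ds+2M(t),
\end{split}
\end{equation}
where $M$ is a continuous martingale with $M(0)=0$ and $d\langle M\rangle\lesssim\norm v_*^2\norm G^2_{\cL^2(U,V_1^*)}\,dt$.
\end{prop}

\begin{proof}
Let $M:=\int_0^\cdot\bigl(\sum_{k\ge1}\mu_k^{-1}v^kG^k,dW\bigr)_U$. The Cauchy--Schwarz inequality gives the bound on $\langle M\rangle$, and $\E\langle M\rangle_T^{1/2}<\infty$. By (a), $M$ is a martingale.

Since \eqref{modes} is linear, \eqref{ito} holds for $(v,\zeta,h,G)$. Divide it by $\mu_k(1+\delta\mu_k)$ and sum over $1\le k\le n$. Let $n\to\infty$, and then $\delta\searrow0$. The factors $\mathbf 1_{\{k\le n\}}(1+\delta\mu_k)^{-1}$ lie in $[0,1]$ and tend to $1$. So every term not containing $\zeta$ tends to its counterpart in \eqref{energy}, by dominated convergence. For the stochastic integral we apply this to the quadratic variation of the difference, and obtain convergence in probability.

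The remaining term is $2\int_{Q_t}\zeta\,(S_{n,\delta}v-v_D)$. Almost surely $\zeta\in L^1(Q)$ and $\sup_t\norm v_H<\infty$. By \eqref{trunc}, this term therefore tends to $2\int_{Q_t}\zeta\,(R_\delta^{-1}v-v_D)$ as $n\to\infty$. To let $\delta\searrow0$, apply Lemma~\ref{lem:dom} to the four pairs $(u_i,\xi_l)$, $i,l\in\{1,2\}$. Finally, both sides of \eqref{energy} are continuous in $t$.
\end{proof}

The pair $(0,0)$ is admissible for the zero source, so \eqref{energy} also holds for a single admissible pair. The next two subsections prove the following result.

\begin{prop}\label{prop:exist}
Let $u_0$ satisfy {\rm(H4)} and let $(h,G)$ be a source. Suppose that $m=(u_0)_D+(G\cdot W)_D$ satisfies $j(2m)\in L^1(\Omega_T)$. Then there is an admissible pair with $u(0)=u_0$ and $\xi\in\beta(u)$ a.e., such that
\begin{equation}\label{est}
 \E\sup_{t\le T}\norm{u(t)}^2_{1,\eps}+\E\int_Q|\Delta u|^2\lesssim\E\norm{u_0}^2_{1,\eps}+\E\int_0^T\bigl(\norm h_H^2+\norm G^2_{\cL^2(U,H)}\bigr)dt.
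\end{equation}
\end{prop}

\subsection{The approximation and its estimates}

Define $u_n=\sum_{k\le n}u_n^ke_k$ and $\xi_n:=\beta_n(u_n)$ by imposing \eqref{modes} and $u_n^k(0)=u_0^k$ for $0\le k\le n$. This is an SDE in $\R^{n+1}$ with Lipschitz drift and square integrable data. It has a unique continuous adapted solution, with $\E\sup_t\norm{u_n}_H^2<\infty$ and $(u_n)_D=m$.

Sum \eqref{ito} over $0\le k\le n$. The term containing $\xi_n$ is nonnegative by \eqref{sign}, and $2|h\Delta u_n|\le h^2+|\Delta u_n|^2$. Therefore
\[
 \norm{u_n(t)}^2_{1,\eps}+\int_{Q_t}|\Delta u_n|^2\le\norm{u_0}^2_{1,\eps}+\int_0^T\bigl(\norm h_H^2+\norm G^2_{\cL^2(U,H)}\bigr)ds+2\int_0^t(u_n,G\,dW)_H.
\]
By (a), the expected supremum of the last term is at most
\[
 \tfrac14\E\sup_t\norm{u_n}_H^2+C\E\int_0^T\norm G^2_{\cL^2(U,H)}\,ds.
\]
So $u_n$ satisfies \eqref{est}, uniformly in $n$.

Next divide \eqref{ito} by $\mu_k$, sum over $1\le k\le n$, and take expectations:
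\begin{equation}\label{energy-n}
 \E\norm{u_n(T)}^2_{*,\eps}+2\E\int_Q\bigl(|\nabla u_n|^2+\xi_n(u_n-m)\bigr)=\Lambda_n,
\end{equation}
where
\[
 \Lambda_n:=\E\norm{u_n(0)}^2_{*,\eps}+2\E\int_Qh(u_n-m)+\E\int_0^T\sum_{k=1}^n\frac{\norm{G^k}_U^2}{\mu_k\rho_k}\,dt.
\]
By \eqref{est}, the sequence $(\Lambda_n)$ is bounded. Put $a_n:=u_n-\xi_n/n$ and
\[
 F(a,s):=j(a)+j^*(s)-sm.
\]
By (d), $\xi_n\in\beta(a_n)$, so $\xi_nu_n\ge\xi_na_n=j(a_n)+j^*(\xi_n)$. Together with Young's inequality for the product $s\cdot2m$, this gives
\begin{equation}\label{F}
 \xi_n(u_n-m)\ge F(a_n,\xi_n),\qquad F(a,s)\ge j(a)+\tfrac12j^*(s)-\tfrac12j(2m).
\end{equation}
Thus \eqref{energy-n} bounds $\E\int_Qj^*(\xi_n)$ uniformly in $n$.

\subsection{The passage to the limit}

By \eqref{est} and (b), along a subsequence,
\[
 u_n\wto u\ \text{ in }L^2(\Omega_T;V_2),\qquad \xi_n\wto\xi\ \text{ and }\ a_n\wto u\ \text{ in }L^1(\Omega\times Q).
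\]
The limits are predictable, because predictable processes form closed subspaces. Also $\Lambda_n\to\Lambda$, where $\Lambda$ is given by the same formula with $u_0$, $u$ and the full series.

\smallskip\noindent\emph{The limit is admissible.}
For $n\ge k$ we have $u_n^k=\Psi_k(u_n,\xi_n)$, where
\[
 \Psi_k(y,\eta):=u_0^k-\frac{\mu_k}{\rho_k}\int_0^\cdot(\mu_ky^k+\eta^k-h^k)\,ds+\frac1{\rho_k}\int_0^\cdot(G^k,dW)_U.
\]
This is a continuous affine map from $L^2(\Omega_T;V_2)\times L^1(\Omega\times Q)$ to $L^1(\Omega;C^0([0,T]))$. Hence $u_n^k\wto\Psi_k(u,\xi)$ in the latter space, and $u^k=\Psi_k(u,\xi)$ a.e. We choose this continuous version of every $u^k$. Then \eqref{modes} holds and $u(0)=u_0$.

For each $l$, the functionals
\[
 \E\sup_t\sum_{k\le l}\rho_k|x_k(t)|^2\qquad\text{and}\qquad\E\sum_{1\le k\le l}\frac{\rho_k}{\mu_k}|x_k(T)|^2
\]
are convex on $L^1(\Omega;C^0([0,T]))^{l+1}$, and lower semicontinuous by Fatou's lemma. Apply (c) and let $l\to\infty$. We find that $u$ satisfies \eqref{est}, and that $\E\norm{u(T)}^2_{*,\eps}\le\liminf_n\E\norm{u_n(T)}^2_{*,\eps}$.

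The integrand $F$ is convex and lower semicontinuous, and \eqref{F} gives it an integrable lower bound. So Fatou's lemma and (c) also apply to $\E\int_QF$ on $L^1\times L^1$. From \eqref{energy-n} and \eqref{F} we get
\begin{equation}\label{liminf}
 \E\norm{u(T)}^2_{*,\eps}+2\E\int_Q\bigl(|\nabla u|^2+F(u,\xi)\bigr)\le\Lambda.
\end{equation}
In particular $j(u)+j^*(\xi)\in L^1(\Omega\times Q)$, by \eqref{F}. Thus $(u,\xi)$ is admissible.

\smallskip\noindent\emph{Identification of $\xi$.}
Taking expectations in the energy identity for $(u,\xi)$ gives
\begin{equation}\label{energy-lim}
 \E\norm{u(T)}^2_{*,\eps}+2\E\int_Q\bigl(|\nabla u|^2+\xi(u-m)\bigr)=\Lambda.
\end{equation}
Subtracting this from \eqref{liminf}, we obtain
\[
 \E\int_Q\bigl(j(u)+j^*(\xi)-\xi u\bigr)\le0.
\]
The integrand is nonnegative, so it vanishes a.e. This means that $\xi\in\beta(u)$ a.e., and Proposition~\ref{prop:exist} is proved.

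\subsection{Continuous dependence}

\begin{prop}[Stability]\label{prop:stab}
In the setting of Proposition~\ref{prop:energy}, assume that $v_D=0$. For $\kappa\ge0$ put
\begin{align*}
 X_\kappa&:=\sup_{t\le T}e^{-\kappa t}\norm{v(t)}^2_{*,\eps}+\int_0^Te^{-\kappa t}\bigl(\kappa\norm v_*^2+\norm{\nabla v}_H^2\bigr)dt,\\
 r&:=\norm h^2_{V_1^*}+\norm G^2_{\cL^2(U,V_1^*)}+\Bigl(\int_D\zeta v\Bigr)^-.
\end{align*}
Then, for $p\in[1,2]$ and uniformly in $\kappa$ and $\eps$,
\begin{equation}\label{stab1}
 \E X_\kappa^{p/2}\lesssim\E\Bigl(\norm{v(0)}^2_{*,\eps}+\int_0^Te^{-\kappa t}r\,dt\Bigr)^{p/2}.
\end{equation}
If $r\le L\norm v_H^2+\ell$ for a constant $L$ and a process $\ell\ge0$, then, with $K=K(p,D,T,L)$,
\begin{equation}\label{stab2}
 \E X_0^{p/2}\le K\E\Bigl(\norm{v(0)}^2_{*,\eps}+\int_0^T\ell\,dt\Bigr)^{p/2}.
\end{equation}
\end{prop}

\begin{proof}
Let $Y$ be the quantity in parentheses in \eqref{stab1}, and let $M_\kappa:=\int_0^\cdot e^{-\kappa s}dM$. Apply the product rule to $e^{-\kappa t}\norm{v(t)}^2_{*,\eps}$, using \eqref{energy} and $2\int_Dhv\le\norm h_*^2+\norm{\nabla v}_H^2$. This gives
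\[
 X_\kappa\lesssim Y+\sup_t|M_\kappa|,\qquad\langle M_\kappa\rangle_T\lesssim X_\kappa Y.
\]
By (a) and the Cauchy--Schwarz inequality,
\[
 \E X_\kappa^{p/2}\lesssim\E Y^{p/2}+\bigl(\E X_\kappa^{p/2}\bigr)^{1/2}\bigl(\E Y^{p/2}\bigr)^{1/2}.
\]
The left-hand side is finite, so \eqref{stab1} follows. Next, \eqref{interp} gives $\int_0^Te^{-\kappa t}L\norm v_H^2\,dt\le LX_\kappa/(2\sqrt\kappa)$. For $\kappa$ large this term is absorbed by the left-hand side of \eqref{stab1}. Since $X_0\le e^{\kappa T}X_\kappa$, we obtain \eqref{stab2}.
\end{proof}

If $\xi_i\in\beta(u_i)$ for $i=1,2$, then $\zeta v\ge0$ and the last term of $r$ vanishes. In particular, the process $u$ of Proposition~\ref{prop:exist} is unique.

Now take two strong solutions as in Theorem~\ref{thm:wp}. By Lemma~\ref{lem:equiv} they are admissible and have the same mean. By (H2) and (H5), $r\le L\norm v_H^2+\ell$ with $L=2C_\pi^2+2N_B$ and
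\[
 \ell=2\norm{g_1-g_2}^2_{V_1^*}+2\norm{B_1(u_2)-B_2(u_2)}^2_{\cL^2(U,V_1^*)}.
\]
Then \eqref{stab2} is the estimate of Theorem~\ref{thm:wp}.

\subsection{Conclusion}

We may assume that (H5) holds for all $v_1,v_2\in V_1$. Indeed, replace $B(v)$ by the limit of $B(R_\delta^{-1}v)$ in $\cL^2(U,V_1^*)$ as $\delta\searrow0$. The limit exists by the Lipschitz bound, and it keeps the growth bound by Fatou's lemma. It agrees with $B$ on $V_2$, so the strong solutions are unchanged.

Let $\mathcal Y$ be the set of predictable $y\in L^2(\Omega_T;V_1)$ with $y_D=m$. It contains $m$, and for $\kappa>0$ it is complete for the distance defined by
\[
 d_\kappa(y_1,y_2)^2:=\E\int_0^Te^{-\kappa t}\bigl(\kappa\norm{y_1-y_2}_*^2+\norm{\nabla(y_1-y_2)}_H^2\bigr)dt.
\]
For $y\in\mathcal Y$, let $\Gamma y$ be the process $u$ given by Proposition~\ref{prop:exist} for the datum $u_0$ and the source $(g-\pi(y),B(y))$. By (H5) its mean is $m$, so $\Gamma y\in\mathcal Y$. By \eqref{stab1} with $p=2$, followed by \eqref{interp},
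\[
 d_\kappa(\Gamma y_1,\Gamma y_2)^2\lesssim(C_\pi^2+N_B)\E\int_0^Te^{-\kappa t}\norm{y_1-y_2}_H^2\,dt\le\frac{C_\pi^2+N_B}{2\sqrt\kappa}\,d_\kappa(y_1,y_2)^2.
\]
So $\Gamma$ is a strict contraction for large $\kappa$. By Lemma~\ref{lem:equiv}, its fixed point and the associated $\xi$ give a strong solution on $[0,T]$. This completes the proof of Theorem~\ref{thm:wp}. \qed

\section{Vanishing viscosity limit as $\eps\searrow0$}\label{sec:visc}

We prove Theorem~\ref{thm:visc}. Let $(u,w,\xi)$ be a strong solution for $\eps=0$.

\subsection{Strong convergence}

Put $z:=R_\eps^{-1}u$, so that $\rho_kz^k=u^k$ and $z_D=m$. We have $\norm z_{1,\eps}\le\norm u_H$, and $j(z)\in L^1(\Omega\times Q)$ by \eqref{jensen}. Hence $(z,\xi)$ is admissible, with viscosity $\eps$, for the source
\[
 \bigl(g-\pi(u)+\Delta(u-z),\,B(u)\bigr).
\]
We apply Proposition~\ref{prop:stab} to $v:=u_\eps-z$ and $\zeta:=\xi_\eps-\xi$. Since $\xi_\eps\in\partial j(u_\eps)$ and $\xi\in\partial j(u)$,
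\[
 \zeta v=\xi_\eps(u_\eps-z)+\xi(u-u_\eps)-\xi(u-z)\ge j(u)-j(z)-\xi(u-z).
\]
By \eqref{jensen}, $\int_D\zeta v\ge-\int_D\xi(u-z)$. Thus $r\le L\norm v_H^2+\ell_\eps$, with $L$ independent of $\eps$ and
\[
 \ell_\eps:=L\Bigl(\norm{g_\eps-g}_H^2+\norm{B_\eps(u)-B(u)}^2_{\cL^2(U,V_1^*)}+\norm{u-z}^2_{V_2}\Bigr)+\Bigl|\int_D\xi(u-z)\Bigr|.
\]
Now $z\to u$ in $L^2(\Omega_T;V_2)$, so the hypotheses and Lemma~\ref{lem:dom} give $\ell_\eps\to0$ in $L^1(\Omega_T)$. Also $v(0)=u_{0\eps}-R_\eps^{-1}u_0\to0$ in $L^2(\Omega;H)$. By \eqref{stab2} with $p=2$, $\E X_0\to0$. Since $\norm{u-z}_*^2\le\eps\norm u_H^2$, we conclude that
\[
 u_\eps\to u\quad\text{in }L^2(\Omega;C^0([0,T];V_1^*))\cap L^2(\Omega_T;V_1).
\]

\subsection{The remaining convergences}

The sources $(g_\eps-\pi(u_\eps),B_\eps(u_\eps))$ are now bounded, by (H5). By uniqueness, $u_\eps$ is the process that Proposition~\ref{prop:exist} associates with this source. So \eqref{est} bounds $u_\eps$ uniformly in $\eps$, which gives the other three convergences of $u_\eps$.

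Identity \eqref{energy-lim} holds for $(u_\eps,\xi_\eps)$ with a bounded right-hand side, and $\xi_\eps(u_\eps-m)=F(u_\eps,\xi_\eps)$. By \eqref{F}, $\E\int_Qj^*(\xi_\eps)$ is bounded. Hence any subsequence has a further one along which $\xi_\eps\wto\bar\xi$ in $L^1(\Omega\times Q)$ and $u_\eps\to u$ a.e. The limit $\bar\xi$ is predictable, and $j^*(\bar\xi)$ is integrable by (c).

The graph $\beta$ is closed and locally bounded, so the distance from $\xi_\eps$ to the interval $\beta(u)$ tends to zero a.e. The same holds for convex combinations of tails of $(\xi_\eps)$, and (c) gives $\bar\xi\in\beta(u)$ a.e. We can now pass to the limit in each equation \eqref{modes}, because $\rho_k\to1$ and $B_\eps(u_\eps)^k\to B(u)^k$ in $L^2(\Omega_T;U)$. Moreover $w_\eps\wto\bar w:=-\Delta u+\bar\xi+\pi(u)-g$ in $L^1(\Omega\times Q)$. By Lemma~\ref{lem:equiv}, $(u,\bar w,\bar\xi)$ is a strong solution for $\eps=0$. If $\beta$ is single-valued, then $\bar\xi=\beta(u)$ does not depend on the subsequence, so the whole sequence converges. \qed

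\end{document}
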